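\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bounded contractions from intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina and Savin proved that the chain complex of a refined affine building
has, at every vertex, an equivariant contraction that follows geodesics and has
bounded coefficients. We give a short proof in which the coefficients are
intersection numbers of a convex cone with dual cells. We then deduce the
exactness of Schneider-Stuhler resolutions without the Bernstein decomposition.
\end{abstract}

\maketitle

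\section{Introduction}

Throughout, $G$ is the group of rational points of a connected reductive group
over a non-archimedean local field, and $X$ is its reduced Bruhat-Tits building,
with the $CAT(0)$ metric. A point $x\in X$ determines a parahoric subgroup $G_x$
and Moy-Prasad subgroups $G_{x,r,+}\subseteq G_x$ for $r\geq 0$ \cite{MP}. We
give $X$ any refined chamber structure, that is, a $G$-invariant polyhedral
subdivision that cuts each chamber into finitely many convex polytopes. Its
cells are taken to be closed and oriented. The {\it carrier} of a point is the
cell that contains it in its relative interior. Write $C_*(X)$ for the integral
cellular chain complex, augmented by $C_{-1}(X)=\Z$. By a {\it contraction}
based at a vertex $x$ we mean an endomorphism $c$ of $C_*(X)$ of degree one with
$c(1)=x$ and $\partial c+c\partial=1$. The main result of Bestvina and Savin
\cite{BS} is that every vertex $x$ is the base of a contraction
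$c(\sigma)=\sum c(\sigma,\tau)\tau$ such that
\begin{enumerate}
\item $c$ commutes with $G_x$;
\item $c(\sigma,\tau)=0$ unless $\tau$ is a face of the carrier of a point $z$
on a geodesic $[x,y]$ with $y\in\sigma$;
\item $|c(\sigma,\tau)|\leq N$, with $N$ independent of $x$, $\sigma$ and $\tau$.
\end{enumerate}
A cell counts as a face of itself, so (2) says that $c(\sigma)$ is supported on
the subcomplex generated by the geodesic cone $x*\sigma$.

We prove this by a formula. In an apartment, let $D(\tau)$ be the cell dual to
$\tau$, and take the intersection number
\[
c(\sigma,\tau)=(x*\sigma)\cdot D(\tau).
\]
The Leibniz rule for intersection numbers makes $c$ a contraction. Property (2)
holds because $D(\tau)$ lies in the open star of $\tau$. Property (3) holds
because $D(\tau)$ consists of a bounded number of simplices, and a convex cone,
however long, crosses each of them at most once. Property (1) is obtained by
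using the formula on a fundamental domain for $G_x$. The complete proof,
including what is needed about intersection numbers, is in
Section~\ref{S:dual}. The bound $N$ is explicit, and one can take $N=1$ when the
refined apartments are Coxeter complexes.

The proof in \cite{BS} builds homotopies by induction on cells, cuts them into
short pieces, pushes them into skeleta with control of Lipschitz constants, and
bounds their degrees by the Arzel\`a-Ascoli theorem. Before that, Opdam and
Solleveld used the periodicity of an apartment to construct a bounded
contraction for the standard chamber structure and a special vertex, with a
weaker condition on supports (\cite[Proposition 2.1]{OS1},
\cite[Corollary 2.3]{OS2}). They need (3) in order to pass to the Schwartz
algebra. Dymara \cite[\S9]{Dy} obtained a bounded contraction of a Davis complex
by moving along geodesics in discrete steps and filling cycles inductively. The
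formula above needs no subdivision of the cone, no choice of fillings and no
metric estimates. Its ingredients are old. Dual cells and intersection numbers
go back to Poincar\'e and Lefschetz, see \cite{ST}, and perturbing by an
infinitesimal vector is a standard device, compare \cite{EM}. For cubical grids,
approximating a chain through the intersections of its translates with the dual
grid is the idea in White's version \cite{W} of the Federer-Fleming deformation
theorem. Our contribution is the observation that such an approximation, applied
to the whole cone at once, gives (2) and (3).

The remaining sections recover the application made in \cite{BS}, the exactness
of the Schneider-Stuhler complex \cite{SS} in arbitrary depth. Exactness on
$G_{x,r,+}$-fixed vectors is proved as in \cite{OS2} and \cite{BS}. To pass to
the whole complex, \cite{BS} uses the Bernstein decomposition and a property of
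Moy-Prasad groups called niceness. We use neither. In their place we use an
identity of Meyer and Solleveld \cite[Theorem 2.12]{MS}, proved for refined
buildings by Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV}, and we show that
it too follows in a few lines from the contraction.

\section{Intersection with dual cells}\label{S:dual}

Let $A$ be a locally finite decomposition of $\R^n$ into compact convex
polytopes that meet along faces. The case $n=0$ being trivial, assume $n\geq 1$.
Orient the $n$-cells like $\R^n$, the vertices positively, and the other cells
arbitrarily. Boundaries are oriented by putting the outward normal first, and we
write $\partial\rho=\sum_\tau\epsilon(\rho,\tau)\tau$. A {\it flag} from an
$i$-cell $\tau$ is a sequence of cells
$\tau=\rho_i\subset\rho_{i+1}\subset\dots\subset\rho_n$ with $\dim\rho_j=j$. We
assume that there are at most $N$ flags from any cell.

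An {\it affine cell} is an oriented compact convex polytope $P$ together with an
affine map to $\R^n$, not necessarily injective, whose image we denote by $|P|$.
We form integral chains of affine cells, identifying isomorphic cells and
letting a reversal of orientation change the sign. For $p\in\R^n$, the cone
$p*P$ is the abstract pyramid over $P$, mapped affinely with its apex going to
$p$. It is oriented so that
\begin{equation}\label{E:cone}
\partial(p*P)=P-p*\partial P.
\end{equation}
Here the boundary of a point is $1$, and $p*1=p$.

Put $v(t)=(t,t^2,\dots,t^n)$. A nonconstant affine function on $\R^n$ restricts
to a nonzero polynomial on this curve, so it has a fixed nonzero sign for small
$t>0$. Hence, given a polytope in $\R^n$, the point $v(t)$ either stays in its
$n$-dimensional interior or stays outside the polytope as $t\to0^+$. Let $R$ be
an affine $n$-cell. If $v(t)$ stays outside $|R|$, put $\deg R=0$. Otherwise $R$
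is mapped injectively, and we put $\deg R=1$ or $-1$ according as the map
preserves or reverses orientation.

For affine cells $P$ and $Q$, let $P\ominus Q$ be the product $P\times Q$, mapped
to $\R^n$ by the difference of the two maps. If $\dim P+\dim Q=n$, define
\[
P\cdot Q=\deg(P\ominus Q)\in\{0,1,-1\},
\]
and extend bilinearly. This is the sign with which $P$ crosses the translate
$Q+v(t)$. Letting $t\to 0$, we see that $P\cdot Q=0$ unless $|P|$ meets $|Q|$.

\begin{lemma}\label{L:leibniz}
If $\dim P=i+1$ and $\dim Q=n-i$, where $0\leq i\leq n$, then
\[
\partial P\cdot Q=(-1)^i\,P\cdot\partial Q,
\]
the right side being read as $0$ when $i=n$.
\end{lemma}

\begin{proof}
The $n$-dimensional faces of $R=P\ominus Q$ add up to
$\partial R=\partial P\ominus Q-(-1)^iP\ominus\partial Q$, where the last term
is absent if $i=n$. So we must show that $\deg\partial R=0$. This is clear if
$v(t)$ stays outside $|R|$. Otherwise the preimage of $v(t)$ is the intersection
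of $R$ with a line. For small $t$, this line avoids every face whose image has
dimension less than $n$. It therefore meets the boundary of $R$ only at interior
points of $n$-dimensional faces, and transversally. As $R$ is convex, the line
enters through one face and leaves through another. These two faces have
opposite degrees, and all the others have degree $0$.
\end{proof}

Choose a point $b_\tau$ in the relative interior of each cell $\tau$ of $A$.
Define the {\it dual cell} of an $i$-cell $\tau$, an affine chain of dimension
$n-i$, by
\[
D(\tau)=b_\tau\quad\text{if } i=n,\qquad
D(\tau)=(-1)^i\,b_\tau*\sum_\rho\epsilon(\rho,\tau)D(\rho)\quad\text{if } i<n.
\]
For $i<n$ we then have
\begin{equation}\label{E:dual}
\partial D(\tau)=(-1)^i\sum_\rho\epsilon(\rho,\tau)D(\rho).
\end{equation}
Indeed, by \eqref{E:cone} it is enough that the sum be a cycle. If $i=n-1$, it
is the difference of two points, one on each side of $\tau$. If $i<n-1$, it is a
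cycle by descending induction and the relation $\partial^2=0$ in $C_*(A)$.

Unwinding the definition, $D(\tau)$ is a sum of simplices
$\pm[b_{\rho_i},\dots,b_{\rho_n}]$, one for each flag from $\tau$. The carrier
of a point of such a simplex is $\rho_j$, where $j$ is the last index with a
nonzero barycentric coordinate. In particular, the carrier has $\tau$ as a face.

\begin{prop}\label{P:pi}
For an affine cell $P$, put
\[
\pi(P)=\sum_{\dim\tau=\dim P}\big(P\cdot D(\tau)\big)\,\tau .
\]
\begin{enumerate}[(i)]
\item The coefficient of $\tau$ has absolute value at most $N$, and it vanishes
unless $\tau$ is a face of the carrier of a point of $|P|$. In particular the
sum is finite.
\item $\pi(\partial P)=\partial\pi(P)$ if $\dim P\geq 1$.
\item $\pi(\sigma)=\sigma$ for every cell $\sigma$ of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each of the at most $N$ simplices of $D(\tau)$ contributes $0$ or $\pm1$,
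and it contributes $0$ unless it meets $|P|$.

(ii) Let $\dim P=i+1$ and $\dim\tau=i$. By Lemma \ref{L:leibniz} and
\eqref{E:dual},
\[
\partial P\cdot D(\tau)=\sum_\rho\epsilon(\rho,\tau)\,P\cdot D(\rho),
\]
both sides being $0$ if $i=n$. These are the coefficients of $\tau$ in
$\pi(\partial P)$ and in $\partial\pi(P)$.

(iii) By (i), $\pi(\sigma)=m_\sigma\sigma$ for an integer $m_\sigma$. If
$\dim\sigma=n$ then $m_\sigma=\sigma\cdot b_\sigma=1$. By (ii), $m_\tau=m_\sigma$
whenever $\tau$ is a face of $\sigma$ of codimension one. Hence $m_\sigma=1$ for
all $\sigma$.
\end{proof}

Let $x$ be a vertex of $A$, and put $c(1)=x$ and
\begin{equation}\label{E:c}
c(\sigma)=\pi(x*\sigma).
\end{equation}
By \eqref{E:cone}, (ii) and (iii),
\[
\partial c(\sigma)=\pi(\sigma-x*\partial\sigma)=\sigma-c(\partial\sigma).
\]
So $c$ is a contraction of $C_*(A)$, and by (i) it satisfies (2) and (3).

We turn to the building. Let $G^0$ be the subgroup of $G$ generated by the
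parahoric subgroups. We use the following standard facts (\cite[\S7.4]{BT1},
\cite[\S5.2]{BT2}). Any two points of $X$ lie in an apartment. Any apartment can
be moved onto any other by an element of $G^0$ that fixes their intersection
pointwise. The stabilizer of an apartment in $G^0$ acts on it as the affine Weyl
group. Finally, the stabilizer of a point $y$ in $G^0$ is $G_y$, and it fixes
pointwise the smallest closed standard facet containing $y$.

\begin{thm}\label{T:main}
At every vertex $x$ of the refined building $X$ there is a contraction with the
properties (1), (2) and (3). For $N$ one can take the largest number of flags
from a cell within an apartment.
\end{thm}

\begin{proof}
Fix an apartment $A$ containing $x$. The number $N$ is finite and independent of
$A$, since the subdivision is $G$-invariant. The stabilizer $W_x$ of $x$ in the
affine Weyl group is generated by the reflections in the walls through $x$. Let
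$Y$ be the closure of a component of the complement of these walls in $A$. It is
a convex subcomplex containing $x$, and it meets every $W_x$-orbit in $A$
exactly once.

We claim that $Y$ also meets every $G_x$-orbit in $X$ exactly once. Any point
lies in an apartment with $x$, so $G_x$ moves it into $A$ and then into $Y$.
Suppose that $g\in G_x$ and that $y$ and $gy$ are in $Y$. Choose $h\in G^0$ that
moves $gA$ onto $A$ and fixes $x$ and $gy$. Then $hg$ acts on $A$ as an element
of $W_x$ sending $y$ to $gy$. Thus $gy=y$, and the claim follows.

Since $Y$ is convex, \eqref{E:c} restricts to a contraction of $C_*(Y)$. Extend
it to $X$ by $c(g\sigma)=g\,c(\sigma)$ for $g\in G_x$ and $\sigma\subseteq Y$.
To see that this is well defined, suppose that $g\sigma$ also lies in $Y$. By
the claim, $g$ fixes $\sigma$ pointwise, so it fixes every point $z$ of the cone
$|x*\sigma|$. It then maps the carrier of $z$, a cell of $Y$, to itself, and by
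the claim it fixes this carrier pointwise. So $g$ fixes $c(\sigma)$, by (2).

The extension satisfies (1) by construction. The identity
$\partial c+c\partial=1$ and the properties (2) and (3) hold for the cells of
$Y$, hence for all their translates.
\end{proof}

\begin{remark}
One can take $N=1$ in (3) if the refined apartment is the Coxeter complex of an
affine reflection group $W$. This includes the standard structure and the
refinements for split groups described in \cite{BS}. Fix a $W$-orbit with one
point in the interior of each chamber. Its points in the chambers containing an
$i$-cell $\tau$ form an orbit $O_\tau$ of the group generated by the reflections
fixing $\tau$ pointwise. Let $b_\tau$ be their average. It lies in the open star
of $\tau$, which is convex, and in the affine span of $\tau$, so it is interior
to $\tau$. The orbit $O_\tau$ lies in an $(n-i)$-plane orthogonal to $\tau$.
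Since $O_\rho\subseteq O_\tau$ for $\rho\supseteq\tau$, all the simplices of
$D(\tau)$ lie in that plane, and they have disjoint interiors. If $P\cdot Q\neq0$
for one such simplex $Q$, then $|P|-v(t)$ meets the plane in a single point,
which is interior to $Q$. So no other simplex contributes to $P\cdot D(\tau)$.
\end{remark}

\section{Moy-Prasad groups along geodesics}

From now on we fix a rational number $r\geq0$ and write $K_y=G_{y,r,+}$. These
are open compact groups with $K_y\subseteq G_y$ and $gK_yg^{-1}=K_{gy}$. We take
any refinement for which $K_y$ depends only on the carrier $\sigma$ of $y$, and
we also write $K_\sigma$ for this group. Such refinements are constructed in
\cite{BKV}.

Let $A$ be an apartment, and choose a system of positive roots for the
corresponding maximal split torus. For $y\in A$ we have the Iwahori
decomposition (\cite[Theorem 4.2]{MP}, see also \cite[\S13.2]{KP})
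\[
K_y=U_y\,T_{r,+}\,\bar U_y .
\]
Here $T_{r,+}$ is a subgroup independent of $y\in A$, and $U_y$ (respectively
$\bar U_y$) is generated by the affine root groups $U_a$ such that $a(y)>r$ and
the gradient of $a$ is positive (respectively negative). We recall two known
consequences, compare \cite{SS} and \cite{BS}.

\begin{lemma}\label{L:MP}
\begin{enumerate}[(i)]
\item $K_\tau\subseteq K_\sigma$ for every face $\tau$ of a cell $\sigma$.
\item If $y\in\sigma$ and $z\in[x,y]$, then $K_z=(K_z\cap K_x)(K_z\cap K_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work in an apartment containing $\sigma$, and let $y$ be interior to $\tau$.
The affine roots have finitely many gradients and take a discrete set of values
at $y$. So if $y'$ is an interior point of $\sigma$ close enough to $y$, then
$a(y)>r$ implies $a(y')>r$ for all $a$. Hence $K_y\subseteq K_{y'}$.

(ii) Work in an apartment containing $x$ and $y$, and choose the positive roots
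to be non-negative on $x-y$. Then $a(x)\geq a(z)$ if $a$ has positive gradient,
and $a(y)\geq a(z)$ if $a$ has negative gradient. Hence $U_zT_{r,+}\subseteq K_x$
and $\bar U_z\subseteq K_y\subseteq K_\sigma$.
\end{proof}

\section{Exactness on fixed vectors}

For an open compact subgroup $K$, let $e_K$ be its Haar probability measure. It
acts on every smooth representation as the projection onto the $K$-fixed
vectors. We abbreviate $e_{K_\sigma}$ to $e_\sigma$ and $e_{K_z}$ to $e_z$.

Given a smooth complex representation $V$, let $G$ act diagonally on
$C_*(X)\otimes V$. The Schneider-Stuhler complex $C_*(X,V)$ is spanned, in
non-negative degrees, by the tensors $\sigma\otimes v$ with $v\in V^{K_\sigma}$.
In degree $-1$ it is the sum of the spaces $V^{K_x}$ over all vertices $x$, which
is $V$ if $V$ has depth at most $r$. It is $G$-stable, and it is a subcomplex by
Lemma \ref{L:MP}(i). The next argument is the one in \cite[Theorem 2.2]{OS2} and
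\cite{BS}.

\begin{prop}\label{P:fixed}
For every vertex $x$, the complex $C_*(X,V)^{K_x}$ is exact.
\end{prop}

\begin{proof}
Let $c$ be given by Theorem \ref{T:main}. We check that the contraction
$c\otimes1$ of $C_*(X)\otimes V$ maps $C_*(X,V)^{K_x}$ to itself. In degree $-1$
it sends $v\in V^{K_x}$ to $x\otimes v$, as required. In the other degrees, by
(1), it sends a generator $e_x(\sigma\otimes v)$, with $v\in V^{K_\sigma}$, to
$\sum c(\sigma,\tau)\,e_x(\tau\otimes v)$.

Suppose that $c(\sigma,\tau)\neq0$. Take $z$ as in (2) and put $H=K_z\cap K_x$.
By Lemma \ref{L:MP}, $e_Hv=e_zv$, and this vector is fixed by $K_\tau$. The group
$H$ lies in $K_x$, and it fixes $\tau$ pointwise because it lies in $G_z$.
Therefore
\[
e_x(\tau\otimes v)=e_xe_H(\tau\otimes v)=e_x(\tau\otimes e_zv)\in C_*(X,V)^{K_x}.
\qedhere
\]
\end{proof}

\section{Euler characteristics}

The following is the identity of \cite{MS} and \cite{BKV} mentioned in the
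Introduction.

\begin{lemma}\label{L:euler}
If $\Sigma$ is a finite convex subcomplex of $X$ and $x$ is a vertex of
$\Sigma$, then
\[
\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}e_\sigma e_x=e_x.
\]
\end{lemma}

\begin{proof}
Label each cell $\sigma$ of $\Sigma$ by the set $L(\sigma)=K_\sigma K_x$. Then
$e_\sigma e_x$ is the uniform probability measure on $L(\sigma)$. Treat
$1\in C_{-1}(\Sigma)$ as a cell of dimension $-1$ with label $K_x$. It now
suffices to prove, for each label $L$, that the sum of $(-1)^{\dim\sigma}$ over
the cells labelled $L$ is zero.

By (2) and convexity, the contraction $c$ based at $x$ preserves $C_*(\Sigma)$.
If $\tau$ occurs in $\partial\sigma$, then $L(\tau)\subseteq L(\sigma)$ by Lemma
\ref{L:MP}(i). The same holds if $\tau$ occurs in $c(\sigma)$. This is clear for
$\sigma=1$, and otherwise, with $z$ as in (2), Lemma \ref{L:MP} gives
$K_\tau\subseteq K_z=K_z^{-1}\subseteq K_\sigma K_x$. Thus $\partial$ and $c$ act
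on the span of the cells with label contained in $L$, modulo the span of those
with label properly contained in $L$. This quotient is a contractible complex
whose basis is the set of cells labelled $L$, so its Euler characteristic is
zero.
\end{proof}

\begin{cor}
For every smooth representation $V$ of $G$, the complex $C_*(X,V)$ is exact.
\end{cor}

\begin{proof}
Let $w$ be a cycle. A tensor $\sigma\otimes v$ with $v\in V^{K_\sigma}$ is fixed
by $K_x$ for every vertex $x$ of $\sigma$. So in every degree we can write
$w=w_1+\dots+w_m$, where $w_j$ is fixed by $K_{x_j}$ for some vertex $x_j$.

Let $\Sigma$ be the fixed point set of the open subgroup
$G_{x_1}\cap\dots\cap G_{x_m}$. It is a convex subcomplex containing all the
$x_j$. It is finite, as noted in \cite[\S1.1]{MS}: otherwise it would contain a
geodesic ray, whereas the stabilizer of a point at infinity is a proper
parabolic subgroup, which is not open. Applying Lemma \ref{L:euler} to each
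$w_j$, we get
\[
w=\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}e_\sigma w .
\]
Each $e_\sigma w$ is a cycle fixed by $K_y$, where $y$ is a vertex of $\sigma$.
It is a boundary by Proposition \ref{P:fixed}, and hence so is $w$.
\end{proof}

\begin{thebibliography}{BKV}

\bibitem[BS]{BS} M. Bestvina and G. Savin, {\it Bounded contractions for affine
buildings}, Proc. Amer. Math. Soc. {\bf 148} (2020), 875--883. arXiv:1708.03707.

\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, {\it On the
depth $r$ Bernstein projector}, Selecta Math. (N.S.) {\bf 22} (2016), 2271--2311.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un corps
local I}, Publ. Math. IH\'ES {\bf 41} (1972), 5--251.

\bibitem[BT2]{BT2} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un corps
local II}, Publ. Math. IH\'ES {\bf 60} (1984), 5--184.

\bibitem[Dy]{Dy} J. Dymara, {\it Thin buildings}, Geom. Topol. {\bf 10} (2006),
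667--694.

\bibitem[EM]{EM} H. Edelsbrunner and E. P. M\"ucke, {\it Simulation of
simplicity: a technique to cope with degenerate cases in geometric algorithms},
ACM Trans. Graph. {\bf 9} (1990), 66--104.

\bibitem[KP]{KP} T. Kaletha and G. Prasad, {\it Bruhat-Tits theory: a new
approach}, Cambridge University Press, 2023.

\bibitem[MS]{MS} R. Meyer and M. Solleveld, {\it Resolutions for representations
of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math.
{\bf 647} (2010), 115--150.

\bibitem[MP]{MP} A. Moy and G. Prasad, {\it Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. {\bf 71} (1996), 98--121.

\bibitem[OS1]{OS1} E. Opdam and M. Solleveld, {\it Homological algebra for affine
Hecke algebras}, Adv. Math. {\bf 220} (2009), 1549--1601.

\bibitem[OS2]{OS2} E. Opdam and M. Solleveld, {\it Resolutions of tempered
representations of reductive $p$-adic groups}, J. Funct. Anal. {\bf 265} (2013),
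108--134.

\bibitem[SS]{SS} P. Schneider and U. Stuhler, {\it Representation theory and
sheaves on the Bruhat-Tits building}, Publ. Math. IH\'ES {\bf 85} (1997), 97--191.

\bibitem[ST]{ST} H. Seifert and W. Threlfall, {\it A textbook of topology},
Academic Press, 1980.

\bibitem[W]{W} B. White, {\it The deformation theorem for flat chains}, Acta
Math. {\bf 183} (1999), 255--271.

\end{thebibliography}

\end{document}
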